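\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\ep{\varepsilon}
\def\bC{\mathbb{C}}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\ii{\mathrm{i}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Strong approximation of the Brownian sheet from a L\'evy sheet:\\
sharp exponents and an application to SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kac--Stroock random fields built from a single L\'evy sheet of intensity $n$ with $d\ge2$ parameters. We couple them with a Brownian sheet with uniform error $n^{-1/2}$ times a power of $\log n$, and we show that the exponent $1/2$ is optimal for every L\'evy sheet. The only hypothesis is that the fields are not deterministic. We also find the sharp exponents in H\"older norms, and we prove that the solutions of the associated stochastic heat equation converge with sharp exponent $1/6$.
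\end{abstract}

\section{Introduction}

Consider a L\'evy sheet $L$ in the plane with exponent $\Psi$, and write $a=\re\Psi$. Bardina, M\'arquez and Quer-Sardanyons \cite[Thm.~1.1]{BMQ} proved that, if $a(\theta)a(2\theta)\neq0$ and $K$ is a suitable constant, then
\begin{equation}\label{eq:old}
\ep K\int_0^{t/\ep}\!\!\int_0^{s/\ep}\sqrt{xy}\;e^{\ii\theta L(x,y)}\,dx\,dy
\end{equation}
converges in law to a complex Brownian sheet as $\ep\to0$. Results of this kind go back to Stroock \cite{St}. The kernel $(-1)^N$, with $N$ a Poisson process, was treated in the plane by Bardina and Jolis \cite{BJ}, and with $d$ parameters by Bardina, Jolis and Rovira \cite{BJR}. These theorems give no rate of convergence. Our purpose is to find the rate up to a logarithmic factor, for any number of parameters and without the assumption on $a(2\theta)$.

Let $d\ge2$, let $L$ be a L\'evy sheet on $\R_+^d$, and let $\theta\in\R$ satisfy $a(\theta)>0$. Put $\K=\bC$ if $\Psi(2\theta)\ne0$ and $\K=\R$ if $\Psi(2\theta)=0$, and let $\mathfrak m=\dim_\R\K$. With $v(x)=x_1\cdots x_d$ and $L_n(x)=L(n^{1/d}x)$, define
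\[
\xi_n(x)=Kn^{d/2}v(x)^{\frac{d-1}2}e^{\ii\theta L_n(x)},\qquad
X_n(t)=\int_{[0,t]}\xi_n(x)\,dx,\qquad
K^2=\mathfrak m\Big(\frac{|\Psi(\theta)|^2}{2a(\theta)}\Big)^{d},
\]
for $t\in[0,1]^d$. The field $X_n$ is $\K$-valued. For $d=2$ and $n=\ep^{-2}$ it is \eqref{eq:old}, and other parameter rectangles reduce to the unit cube by scaling. Let $W$ be a $\K$-valued Brownian sheet, that is, one whose $\mathfrak m$ real components are independent standard Brownian sheets. If $Y(B)$ is the increment of a field $Y$ over a box $B$, we set
\[
[Y]_\gamma=\sup_{B\subset[0,1]^d}|Y(B)|/|B|^\gamma,\qquad 0\le\gamma<\tfrac12 .
\]
For fields vanishing on the coordinate hyperplanes, $\|Y\|_\infty\le[Y]_0\le2^d\|Y\|_\infty$.

\begin{theorem}\label{thm:main}
Assume that $a(\theta)>0$. There are $\kappa=\kappa(d)$ and $c=c(d,\Psi,\theta)>0$ such that the following holds for every $\gamma\in[0,\frac12)$ and all large $n$.
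\begin{itemize}
\item[(i)] There is a coupling of $X_n$ and $W$, not depending on $\gamma$, such that
\[
\big(\E\,[X_n-W]_\gamma^p\big)^{1/p}\le n^{\gamma-\frac12}(\log n)^\kappa,\qquad 1\le p\le\log n .
\]
\item[(ii)] For every coupling and every deterministic continuous function $f$,
\[
\E\,[X_n-f-W]_\gamma\ge c\,n^{\gamma-\frac12}
\qquad\text{and}\qquad
\E\|X_n-W\|_\infty\ge c\,n^{-\frac12}(\log n)^{d-1}.
\]
\item[(iii)] If $d=2$ and $L$ is a Poisson process, then $\E\|X_n-W\|_\infty\ge c\,n^{-1/2}(\log n)^{3/2}$ for every coupling.
\end{itemize}
\end{theorem}

In particular, for the uniform norm, each Wasserstein distance of finite order between \eqref{eq:old} and its limit lies between $c\,\ep\log(1/\ep)$ and $C\ep\log^\kappa(1/\ep)$. By Markov's inequality, the coupling in (i) satisfies
\[
\P\big(\|X_n-W\|_\infty>e^qn^{-1/2}(\log n)^\kappa\big)\le n^{-q},\qquad q>0.
\]
If $a(\theta)=0$, then $e^{\ii\theta L}$ is deterministic. Hence the limit is a complex Brownian sheet \emph{if and only if} $a(\theta)>0$ and $\Psi(2\theta)\ne0$. This condition is strictly weaker than that of \cite{BMQ}, as a Poisson process with drift and $\theta=\pi$ shows.

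We do not determine the exact power of the logarithm, and we have not tried to optimize $\kappa$. In the plane, the natural candidate for the rate is $n^{-1/2}\log n$, which is both the order of $\E X_n$ and the rate of Koml\'os, Major and Tusn\'ady \cite{KMT}. Part (iii) shows that this candidate fails already for the field of \cite{BJ}.

With one parameter, rates have been obtained in \cite{GG,CH,BBR,BL}. With several parameters, the later works \cite{BR,BB} on the kernels $\xi_n$ are qualitative, and we know of no earlier rate for $X_n$. The closest quantitative results concern a different approximation, introduced in \cite{BFR}, which is assembled from independent one-parameter transport processes. For it, Rovira \cite{Rov} recently obtained the error $m^{-1/2}(\log m)^3$ using $m$ processes, each with jump rate $m^2$. That independence is not available for $X_n$, where the noise at one point affects the whole orthant above it.

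As in \cite{KMT}, we couple Haar coefficients, with an accuracy that depends on their scale. To do so we use Stein's exchangeable pairs, Gaussian interpolation and a Hermite expansion. This way of bounding transport distances is due to Ledoux, Nourdin and Peccati \cite{LNP} and Bonis \cite{Bo}; see also Fang and Koike \cite{FK}, whose truncation of the pair we follow. Stein's method was applied to strong approximation by Chatterjee \cite{Ch}. We need three further ingredients. First, our pairs are obtained by exchanging thin strips of the noise, which changes $\xi_n$ only in a thin slab. Secondly, in each term of the expansion we move only the coefficient with the finest scale, so that coarse coefficients do not inherit the errors of fine ones. Thirdly, the interpolation advances as a front towards the coordinate hyperplanes, near which the correlation length of $\xi_n$ becomes large.

The paper \cite{BMQ} also proves convergence in law for a semilinear heat equation driven by $\re\xi_n$ or $\im\xi_n$, building on \cite{BJQ}. Theorem~\ref{thm:heat} shows that the rate in that result is $n^{-1/6}$, again up to a logarithmic factor.

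Section~\ref{sec:prel} collects notation and tools. The moment estimates are proved in Section~\ref{sec:mom}, the coupling is built in Section~\ref{sec:coup}, and the lower bounds are proved in Section~\ref{sec:low}. Section~\ref{sec:heat} deals with the heat equation.

\section{Preliminaries}\label{sec:prel}

A box is a product $R=R_1\times\dots\times R_d$ of bounded intervals, and $|R|$ is its volume. A L\'evy sheet with exponent $\Psi$ vanishes on the coordinate hyperplanes, has independent increments over disjoint boxes, and satisfies $\E e^{\ii uL(R)}=e^{-|R|\Psi(u)}$. We use a measurable version, and we extend the increments additively to finite unions of boxes.

Fix an intensity $\nu>0$. For an integer combination $\varphi=\sum_jk_j1_{R^j}$ of indicators of boxes, set $Z(\varphi)=\exp(\ii\theta\sum_jk_jL_\nu(R^j))$. Then
\begin{equation}\label{eq:char}
\E Z(\varphi)=\exp\Big(-\nu\int\Psi(\theta\varphi(z))\,dz\Big).
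\end{equation}
We say that $\varphi$ \emph{jumps by $j$ on} a set $E\subset\R_+^d$ if there is $x\in\R_+^d$ with $|\varphi(z+x)-\varphi(z)|=j$ for all $z\in E$.

\begin{lemma}\label{lem:jump}
If $\varphi$ jumps by $j$ on $E$, then $|\E Z(\varphi)|\le\exp(-\nu a(j\theta)|E|/4)$.
\end{lemma}

\begin{proof}
By the L\'evy--Khintchine formula, $a$ is even and nonnegative, and $a(u+u')\le2a(u)+2a(u')$. So $a(j\theta)\le2a(\theta\varphi(z))+2a(\theta\varphi(z+x))$ on $E$. Integrate over $E$ and use \eqref{eq:char}.
\end{proof}

From now on $n$ is large, $\ell=\log n$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. The constants $c,C$ may depend on $d$, $\Psi$ and $\theta$. The letter $\kappa$ denotes exponents that depend only on $d$ and may change from line to line. For deterministic $b\ge0$ we write
\[
Y\prec b
\]
if there is $\kappa$ such that, for each fixed $D\geq 1$, $\|Y\|_{D\ell^2}\le\ell^\kappa b$ for all large $n$, uniformly in the parameters on which $Y$ and $b$ depend. Such bounds can be added, integrated and multiplied, by the inequalities of Minkowski and H\"older. We call $Y$ \emph{negligible} if, for each fixed $D$, $\|Y\|_\ell\le n^{-D}$ for all large $n$, with the same uniformity.

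The next lemma is a form of the classical moment computation for sums of weakly dependent variables. A tuple of multi-indices $(\alpha^1,\dots,\alpha^q)$, $q\ge2$, has an \emph{isolated entry} $\alpha^j_i$ if $|\alpha_i^j-\alpha_i^{j'}|\ge10$ for all $j'\ne j$.

\begin{lemma}\label{lem:sqrt}
Let $k\le d$ and $N_1,\dots,N_k\le n^C$. For $\alpha\in\prod_{i\le k}\{1,\dots,N_i\}$, let $Y_\alpha$ be an integral of variables $Z(\varphi)$ against a deterministic complex measure of total variation at most $n^Cb$, and assume that $Y_\alpha\prec b$. Suppose that
\begin{equation}\label{eq:iso}
|\E Z(\pm\varphi_1\pm\dots\pm\varphi_q)|\le e^{-c\ell^4}
\end{equation}
whenever each $\varphi_j$ occurs in $Y_{\alpha^j}$ and $(\alpha^1,\dots,\alpha^q)$ has an isolated entry. Then $\sum_\alpha Y_\alpha\prec b\sqrt{N_1\cdots N_k}$.
\end{lemma}

\begin{proof}
Expand $\E|\sum Y_\alpha|^q$ for an even $q\in[D\ell^2,2D\ell^2]$. The tuples with an isolated entry contribute at most $(n^Cb)^qe^{-c\ell^4}\le b^q$. For any other tuple and each $i$, join $j$ and $j'$ when $|\alpha_i^j-\alpha_i^{j'}|<10$. This graph has at most $q/2$ components. Choosing a rooted spanning forest, then the values at the roots, and then the other values, we find at most $(20q)^qN_i^{q/2}$ possibilities for the $i$-th entries. By H\"older's inequality, each such tuple contributes at most $\max_\alpha\|Y_\alpha\|_q^q$.
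\end{proof}

In our applications the bound on the total variation will be evident, and \eqref{eq:iso} will come from Lemma~\ref{lem:jump}. We also use three standard facts.
\begin{itemize}
\item[(F1)] If a martingale starts at $0$, has differences bounded by $b$, and has conditional variances whose sum is at most $b^2$, then its $L^q$ norm is at most $Cqb$ for all $q\ge1$. This follows from Freedman's inequality \cite{Fr}.
\item[(F2)] If $Y$ belongs to the $j$-th Gaussian chaos and $p\ge2$, then $\|Y\|_p\le p^{j/2}\|Y\|_2$ \cite[Thm.~5.10]{Ja}.
\item[(F3)] Let $(\mu_r)_{0\le r\le r_*}$ be a weakly continuous curve of probability measures on $\R^N$. Suppose that $\partial_r\mu_r+\operatorname{div}(\mathbf v_r\mu_r)=0$ in the sense of distributions, where $\mathbf v$ is Borel and $\iint|\mathbf v_r|^2d\mu_r\,dr<\infty$. Then there is a random absolutely continuous path $(Y_r)$ such that $Y_r$ has law $\mu_r$ for all $r$ and $\dot Y_r=\mathbf v_r(Y_r)$ for almost all $r$ \cite[Thm.~8.2.1]{AGS}.
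\end{itemize}

\section{Moment estimates}\label{sec:mom}

Put $\rho=e^{-1/\ell}$. For $k\in\mathbb N_0^d$, write $|k|=\sum_i k_i$ and $Q_k=\prod_i(\rho^{k_i+1},\rho^{k_i}]$. We call $Q_k$ a \emph{cell} if $n\rho^{|k|}\ge\ell^{d+5}$. This forces $|k|\le\ell^2$, so there are at most $C\ell^{2d}$ cells.

The Haar basis of an interval consists of its normalized indicator (level $-1$) and of $2^j$ functions of mean zero at each level $j\ge0$. On each cell we take the tensor products of these functions and, if $\K=\bC$, also their multiples by $\ii$. They form an orthonormal basis over $\R$ of the $\K$-valued $L^2$ space of the cell. Each such $h$ is supported on a box $R_h$, on which $|h|=|R_h|^{-1/2}$. Set
\[
F_h=\re\int\bar h\,\xi_n,\qquad w_h=(n|R_h|)^{-1/2},\qquad \cH=\{h:\ w_h\le1\}.
\]
A \emph{class} consists of all $h$ with the same cell, the same $d$ levels and the same factor $1$ or $\ii$. The supports in a class $\cS$ are congruent and tile the cell, and $w_h$ has a constant value $w_\cS$ on $\cS$. The set $\cH$ is a union of at most $\ell^\kappa$ classes, each with at most $n$ elements.

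For the rest of the section we fix a cell $Q=Q_k$. Its \emph{neighbours} are the cells $Q_{k'}$ with $k_i'\le k_i+1$ for all $i$ and $|k'|\ge|k|-\ell$. Let $\cH_Q$ and $\cN_Q$ be the sets of $h\in\cH$ attached to $Q$ and to its neighbours, respectively. Note that $\cH_Q\subset\cN_Q$.

We divide the $i$-th coordinate by $\rho^{k_i}$ and renormalize the Haar functions. This replaces $n$ by $\nu=n\rho^{|k|}\in[\ell^{d+5},n]$ in the definitions of $L_n$, $\xi_n$ and $w_h$, and it leaves the values of $F_h$ and $w_h$ unchanged. We write $\xi$ for the rescaled kernel and $x=(s,y)\in\R\times\R^{d-1}$, with $y=(y_2,\dots,y_d)$. Now $Q=(\rho,1]^d$. Since $-\ell-d\le k_i'-k_i\le1$, all the neighbours lie in $[\frac12,3]^d$.

We next define the exchanges of noise. Let
\[
Q^-=(\rho^2,\rho]^{d-1},\qquad \eta=(\nu|Q^-|)^{-1},\qquad N=\lceil\ell^4\rceil,\qquad\delta=N\eta .
\]
Then $\delta$ is of order $\ell^{d+3}/\nu$. In particular,
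\begin{equation}\label{eq:delta}
\ell^4\le\nu\delta\prec1,\qquad \delta<\rho-\rho^2,\qquad \delta\prec|(R_h)_i|\quad\text{for all } h\in\cN_Q\text{ and all }i.
\end{equation}
For $s\in(\rho,1]$ and $1\le j\le N$, consider the strips
\[
E_j^-=(s-j\eta,s-(j-1)\eta]\times Q^-,\qquad E_j^+=(s+(j-1)\eta,s+j\eta]\times Q^- .
\]
Given $\omega\in\{0,1\}^N$, let $T=T_{s,\omega}$ interchange $E_j^-$ and $E_j^+$ by translation whenever $\omega_j=1$, and fix all other points. Put $L_\nu^T(R)=L_\nu(TR)$. Since $T$ is a measure preserving involution, $(L_\nu,L_\nu^T)$ and $(L_\nu^T,L_\nu)$ have the same law. A superscript $T$ indicates that a quantity is computed from $L_\nu^T$. We have
\begin{equation}\label{eq:local}
L_\nu^T(x)=L_\nu(x)\quad\text{unless $|x_1-s|<\delta$ and $x_i>\rho^2$ for all $i$},
\end{equation}
and, for $|t-s|\le\delta$,
\begin{equation}\label{eq:shape}
1_{T[0,(t,y)]}(z)=
\begin{cases}
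1_{[0,y]}(z_2,\dots,z_d)&\text{if }z_1<s-\delta,\\
0&\text{if }z_1>s+\delta.
\end{cases}
\end{equation}
Let $\E_\omega$ be the uniform average over $\omega$, and write $\int\cdot\,d\varpi=\int_\rho^1\E_\omega[\,\cdot\,]\,ds$. Define
\[
u_t(h)=\re\int\bar h(t,y)\xi(t,y)\,dy,\qquad
\Delta_{s,\omega}(h)=F_h^T-F_h=\int_{s-\delta}^{s+\delta}\big(u_t^T(h)-u_t(h)\big)dt .
\]
For $h\in\cN_Q$, these variables are bounded by $n^C$.

\begin{lemma}\label{lem:lin}
Let $f$ be deterministic and measurable, with $|f|\le1$.
\begin{itemize}
\item[(a)] For every box $R\subset[\frac12,3]^d$, $\int_Rf\xi\prec|R|^{1/2}$.
\item[(b)] For every box $J\subset[\frac12,3]^{d-1}$ and $t\in[\frac12,3]$, $\int_Jf(y)\xi^T(t,y)dy\prec(\nu|J|)^{1/2}$. In particular, if $h\in\cN_Q$ has support $R$, then $u_t^T(h)\prec(\nu/|R_1|)^{1/2}1_{R_1}(t)$.
\item[(c)] For $h\in\cH_Q$, the variable $\E_\omega u_s^{T_{s,\omega}}(h)$ is negligible.
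\end{itemize}
\end{lemma}

\begin{proof}
For (a), cut each $R_i$ into $N_i=\lceil|R_i|/\delta\rceil$ intervals of length $\delta$, the last one possibly shorter. The integral over each resulting box is at most $b=C\nu^{d/2}\prod_i(|R_i|\wedge\delta)$. If points $x^1,\dots,x^q$ come from a tuple of boxes with an isolated entry $\alpha_i^j$, then $\sum_{j'}\pm1_{[0,x^{j'}]}$ jumps by $1$ on
\begin{equation}\label{eq:slab}
\{z\in\R_+^d:\ x_i^j-\delta<z_i<x_i^j,\ \ z_{i'}<\tfrac14\text{ for }i'\ne i\},
\end{equation}
under the shift by $\delta$ in direction $i$. This set has volume $c\delta$, so \eqref{eq:iso} holds. Lemma~\ref{lem:sqrt} gives the bound $C(\nu\delta)^{d/2}|R|^{1/2}\prec|R|^{1/2}$. The same argument in $d-1$ coordinates proves (b), because $\xi^T$ has the law of $\xi$.

For (c), note that $Q^-\subset[0,y]$ when $(s,y)\in Q$. Hence
\[
\big|\E_\omega e^{\ii\theta L_\nu^T(s,y)}\big|=\prod_{j=1}^N\tfrac12\big|e^{\ii\theta L_\nu(E_j^-)}+e^{\ii\theta L_\nu(E_j^+)}\big| .
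\]
This product is at most $1$, and its second moment is $\big(\frac12(1+e^{-2a(\theta)})\big)^N\le e^{-c\ell^4}$.
\end{proof}

The first of the two main estimates says that different slices are almost orthogonal. It covers the case of no exchange, which is $\omega=0$.

\begin{proposition}\label{prop:gram}
For each class $\cS\subset\cN_Q$ there is a deterministic function $\Gamma_\cS\geq0$ with
\[
\sup\Gamma_\cS\le C\nu^2w_\cS^2,\qquad\int_{-1}^1\Gamma_\cS(\sigma)^2d\sigma\prec\nu^3w_\cS^2,
\]
such that, for $T=T_{s,\omega}$, $T'=T_{s',\omega'}$, $|t-s|\le\delta$ and $|t'-s'|\le\delta$,
\[
\sum_{h\in\cS}u_t^T(h)\,u_{t'}^{T'}(h)\prec\Gamma_\cS(s-s').
\]
\end{proposition}

\begin{proof}
Let $R=R_1\times J$ be one of the supports in $\cS$, and set
\[
\Gamma_\cS(\sigma)=\frac\nu{|R|}\Big(|J|\,1_{\{|\sigma|\le|R_1|+2\delta\}}+\frac\delta{\delta+|\sigma|}\Big)^{1/2}.
\]
The two properties of $\Gamma_\cS$ follow from \eqref{eq:delta} and $\nu|R|\ge1$. The sum vanishes unless $|s-s'|\le|R_1|+2\delta$. It has at most $C/|J|$ nonzero terms, each of them $\prec\nu/|R_1|$. This settles the case $|s-s'|\le4\delta$.

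By symmetry, assume that $s'-s>4\delta$, and let $\lambda=\delta/(s'-s)$ and $\lambda_i=\lambda\vee|R_i|$. In each coordinate $i\ge2$, group consecutive supports into at most $C/\lambda_i$ blocks of length between $\lambda_i$ and $2\lambda_i$, the last one possibly shorter. The sum over a product of blocks is $\prec\nu|R|^{-1}\prod_{i\ge2}\lambda_i$.

Let us check \eqref{eq:iso}. By \eqref{eq:shape}, in the region $s+\delta<z_1<s'-\delta$ only the factors $u^{T'}_{t'}$ contribute to $\sum_j\pm\varphi_j$, and this function has there the form $\sum_j\pm1_{[0,y^j]}(z_2,\dots,z_d)$. If the entry $\alpha_i^j$ is isolated, it jumps by $1$ on the part of the region where $y_i^j-\lambda<z_i<y_i^j$ and $z_{i'}<\frac14$ for $i'\neq1,i$. That part has volume at least $c(s'-s)\lambda=c\delta$.

Lemma~\ref{lem:sqrt} now bounds the whole sum by $\nu|R|^{-1}\prod_{i\ge2}\lambda_i^{1/2}$. Since $\prod_{i\ge2}\lambda_i\le C(|J|+\lambda)$, the result follows.
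\end{proof}

The second main estimate concerns the random matrix
\[
\tau_{hh'}=-\int u_s(h)\,\Delta_{s,\omega}(h')\,d\varpi,\qquad h\in\cH_Q,\ h'\in\cN_Q ,
\]
which we compare with $I_{hh'}=1_{\{h=h'\}}$.

\begin{proposition}\label{prop:tau}
Let $\cS\subset\cH_Q$ and $\cS'\subset\cN_Q$ be classes. Then
\[
\sum_{h'\in\cS'}(\tau_{hh'}-I_{hh'})^2\prec w_{\cS'}^2\quad(h\in\cS),
\qquad
\sum_{h\in\cS}(\tau_{hh'}-I_{hh'})^2\prec w_{\cS}^2\quad(h'\in\cS').
\]
\end{proposition}

\begin{proof}
There are four steps.

\emph{Step 1: reduction.} Write $R=R_h$ and $R'=R_{h'}$. Let $m_i$ and $M_i$ be the minimum and the maximum of $|R_i|$ and $|R_i'|$, and let $d_i$ be the distance between $R_i$ and $R_i'$. Put $\varrho=(|R||R'|)^{-1/2}$ and $\mu=\varrho\prod_im_i=\prod_i(m_i/M_i)^{1/2}$. For $i\ge2$ and $\lambda>0$, define nonnegative arrays indexed by $(h,h')$ through
\[
b_0^2=\mu^2\,1_{\{\max_jd_j\le2\delta\}}\sum_{j=1}^d\frac\delta{m_j},
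\qquad
b_{i,\lambda}^2=\frac{\delta}{M_1(\lambda\vee M_i)}\,1_{\{d_1\le\delta,\ d_i\le4\lambda\}} .
\]
For fixed $h$, the number of $h'$ with $b_0\ne0$ is $\prec\prod_jM_j/|R_j'|$, and the number with $b_{i,\lambda}\ne0$ is $\prec M_1(\lambda\vee M_i)/|R'|$. For both arrays, the sum of the squares over $h'$ is therefore $\prec\delta/|R'|\prec w_{\cS'}^2$. Symmetrically, the sum over $h$ is $\prec w_\cS^2$. So it suffices to prove that
\begin{equation}\label{eq:entry}
\tau_{hh'}-I_{hh'}\prec n^{-2}+b_0+\sum_{i=2}^d\ \sum_{\lambda\in\{\delta,2\delta,4\delta,\dots\},\ \lambda\le3}b_{i,\lambda}.
\end{equation}

Expanding the real parts, $\tau_{hh'}$ is an average over $|t|\le\delta$ and $\omega$ of linear combinations, with bounded coefficients, of a bounded number of variables
\[
\Theta=\delta\nu^d\varrho\int_Hds\int_{R_2\times\dots\times R_d}\!\!dy\int_{R_2'\times\dots\times R_d'}\!\!dy'\;f(s,y)f'(s,y')\,Z(\varphi)
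\]
and of their conjugates. Here $H=R_1\cap(R_1'-t)$, the functions $f,f'$ are deterministic and bounded by $1$, and
\begin{equation}\label{eq:phi}
\varphi=1_{[0,(s,y)]}\pm1_{T_{s,\omega}[0,(s+t,y')]}.
\end{equation}
Note that $|H|\le m_1$, and that $H$ is empty if $d_1>\delta$.

Consider nested grids of cubes in $\R^{d-1}$ with sides $\delta,2\delta,4\delta,\dots$, and call two cubes of the same grid adjacent if their closures meet. We say that $(y,y')$ is \emph{near} if the $\delta$-cubes of $y$ and $y'$ are adjacent. Otherwise there is a unique $\lambda\le3$ for which their $\lambda$-cubes $B,B'$ are not adjacent while their $2\lambda$-cubes are. In this case $B'=B+\lambda o$, with $o\in\mathbb Z^{d-1}$ and $2\le|o|_\infty\le3$. We split $\Theta$ accordingly.

\emph{Step 2: pairs that are not near.} Fix $\lambda$, $o$ and a coordinate $i\geq2$ with $|o_i|\ge2$. For the moment, fix also the sides $B_j$ with $j\ne1,i$, and put
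\[
\Pi=\prod_{j\ne1,i}\big(|B_j\cap R_j|\,|B_j'\cap R_j'|\big)^{1/2}.
\]
Cut $H$ into intervals of length $\sigma=3\delta/\lambda\ge\delta$, the last one possibly shorter. Let $Y_\alpha$ be the contribution of the $\alpha_1$-th interval and of the $\alpha_2$-th position of $B_i$; it is zero if the pair $(B,B')$ does not occur in the decomposition. Lemma~\ref{lem:lin}(b), applied to the integrals in $y$ and in $y'$, gives
\[
Y_\alpha\prec\varrho\,\Pi\,(m_1\wedge\sigma)\sqrt{(m_i\wedge\lambda)(M_i\wedge\lambda)} .
\]
The indices $\alpha_1$ and $\alpha_2$ can be restricted to ranges of lengths at most $Cm_1/(m_1\wedge\sigma)$ and $Cm_i/(m_i\wedge\lambda)$, respectively.

To check \eqref{eq:iso}, let $\varphi_j$ correspond to $(s^j,y^j,y'^j)$. If $\alpha_2^j$ is isolated, then $y_i^j$ is at distance at least $\lambda\geq\delta$ from the $i$-th coordinates of the other $2q-1$ points, including $y'^j$. By \eqref{eq:shape}, there is a jump by $1$ on the set \eqref{eq:slab} with $x_i^j=y_i^j$. If $\alpha_1^j$ is isolated, \eqref{eq:shape} shows that the shift by $3\sigma$ in the first coordinate produces a jump by $1$ on
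\[
(s^j-2\sigma,s^j-\sigma)\times\big([0,y^j]\,\triangle\,[0,y'^j]\big).
\]
This set lies in $\R_+^d$, since isolation forces $9\sigma\le|H|$, and its volume is at least $c\sigma\lambda\geq c\delta$. So Lemma~\ref{lem:sqrt} applies, and
\[
\sum_\alpha Y_\alpha\prec\varrho\,\Pi\,\sqrt{m_1\sigma\,m_i(M_i\wedge\lambda)} .
\]
By the Cauchy--Schwarz inequality, the sum of $\Pi$ over the positions of the sides $B_j$, $j\neq1,i$, is at most $\prod_{j\ne1,i}(m_jM_j)^{1/2}$. The contribution of $(\lambda,o)$ to $\Theta$ is thus $\prec(\sigma(M_i\wedge\lambda)/(M_1M_i))^{1/2}$, and it vanishes unless $d_1\le\delta$ and $d_i\le4\lambda$. Hence this contribution, and also its expectation, are $\prec b_{i,\lambda}$.

\emph{Step 3: near pairs.} Let $\Theta_0$ be their contribution. We claim that $\Theta_0-\E\Theta_0\prec b_0$. Since $|y-y'|_\infty\le2\delta$, we may assume that $d_j\le2\delta$ for all $j$. The point $x=(s,y)$ ranges in a box $P$ with $|P_j|\le m_j+4\delta\prec m_j$. The variable $\Theta_0$ is an integral of $Z(\varphi)$ against a measure whose total variation has, after integrating out $y'$, a density $\prec\varrho$ in $x$.

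Suppose first that the sign in \eqref{eq:phi} is $+$ and that $a(2\theta)>0$. Cut $H$ into intervals of length $\delta$. Their number is $\prec m_1/\delta$, and each contributes $\prec\mu\delta/m_1$. An isolated entry produces a jump by $2$ on $(s^j-2\delta,s^j-\delta)\times[0,\frac14]^{d-1}$. By Lemma~\ref{lem:sqrt}, $\Theta_0\prec\mu\sqrt{\delta/m_1}\le b_0$.

In the remaining cases, the sign is $-$ or $a(2\theta)=0$. Then $a(\theta\varphi)\le a(\theta)$. Moreover $a(\theta\varphi(z))=0$ if $|z_j-x_j|>2\delta$ for all $j$, because the two indicators in \eqref{eq:phi} agree at such $z$. Cover $[0,4]^d$ by a grid of cubes $B$ of side $\delta$, and reveal the increments of $L_\nu$ inside one cube at a time. The factors of $Z(\varphi)=\prod_BZ(\varphi1_B)$ are independent and have modulus $1$. By \eqref{eq:char}, the factor attached to $B$ has variance at most $2a(\theta)\nu\delta^d$, and it is deterministic unless some $x_j$ is within $2\delta$ of $B_j$. The total variation $V_B$ carried by such points $x$ satisfies
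\[
V_B\prec\mu\sum_{j=1}^d\frac\delta{m_j}\,1_{\{\operatorname{dist}(B_j,P_j)\le2\delta\}} .
\]
The martingale difference of $\Theta_0$ attached to $B$ is bounded by $2V_B$, and its conditional variance is at most $2a(\theta)\nu\delta^dV_B^2$. We have $\max_BV_B\prec b_0$ and
\[
\sum_B\nu\delta^dV_B^2\prec\nu\mu^2\sum_{j}\frac{\delta^2}{m_j}\prec b_0^2 .
\]
The claim now follows from (F1).

\emph{Step 4: the expectation.} Exchangeability gives $\E[u_s(h)F_{h'}^T]=\E[u_s^T(h)F_{h'}]$. By Lemma~\ref{lem:lin}(c), $\E\tau_{hh'}-\E[F_hF_{h'}]$ is therefore negligible. It remains to show that $\E[F_hF_{h'}]-I_{hh'}\prec n^{-2}+b_0$.

Let $x,x+z\in[\frac14,4]^d$. By \eqref{eq:char}, $\E[\overline{\xi(x)}\xi(x+z)]$ is negligible if $|z|_\infty>\delta$. If $|z|_\infty\le\delta$, the two set differences of $[0,x+z]$ and $[0,x]$ have volumes $\sum_iz_i^\pm v(x)/x_i+O(\delta^2)$. The exponential is $1$-Lipschitz on the left half-plane, so
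\[
\E[\overline{\xi(x)}\xi(x+z)]
=K^2\nu^dv(x)^{d-1}\prod_i\exp\Big(-\frac{\nu v(x)}{x_i}\big(\Psi(\theta)z_i^++\overline{\Psi(\theta)}z_i^-\big)\Big)+O(\nu^{d+1}\delta^2).
\]
The integral of the main term over $z\in\R^d$ equals $K^2(2a(\theta)/|\Psi(\theta)|^2)^d=\mathfrak m$, and the part with $|z|_\infty>\delta$ is negligible. Hence
\[
\int_{|z|_\infty\le\delta}\E[\overline{\xi(x)}\xi(x+z)]\,dz-\mathfrak m\prec\delta .
\]
The points of $R$ within $\delta$, in the maximum norm, of a discontinuity of $h'$ form a set of volume $\prec\sum_i\delta\prod_{j\ne i}m_j$, which is empty if some $d_j>\delta$. Since $\mu\sum_i\delta/m_i\prec b_0$ when $\max_jd_j\le2\delta$, we get
\begin{equation}\label{eq:cov}
\E\Big[\int f\bar\xi\,\int\bar h'\xi\Big]-\mathfrak m\int f\bar h'\prec n^{-2}+b_0
\qquad\text{for every deterministic $f$ with $|f|\le|h|$.}
\end{equation}

If $\K=\R$, we conclude by taking $f=h$. If $\K=\bC$, we take $f=h$ and must also check that $\E[\int\bar h\xi\int\bar h'\xi]\prec n^{-2}+b_0$. When $a(2\theta)>0$, this expectation is negligible by \eqref{eq:char}. Otherwise $\Psi(2\theta)=\ii\vartheta$ for some real $\vartheta\ne0$, and then $\xi(x)=e^{-\ii\vartheta\nu v(x)}\overline{\xi(x)}$ almost surely. We apply \eqref{eq:cov} with $f=\bar he^{-\ii\vartheta\nu v}$. Integration in $x_1$ gives $|\int f\bar h'|\le C\mu/(\nu m_1)$, and this integral vanishes unless $R$ meets $R'$. So it is $\prec b_0$, and \eqref{eq:entry} is proved.
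\end{proof}

\section{Construction of the coupling}\label{sec:coup}

The variables $W_h=\re\int\bar h\,dW$ are independent and standard Gaussian. Part (i) of Theorem~\ref{thm:main} will be deduced from the following statement.

\begin{proposition}\label{prop:coup}
There is a coupling of $X_n$ and $W$ such that $\|F_h-W_h\|_\ell\le\ell^\kappa w_h$ for all $h\in\cH$.
\end{proposition}

Let $G$ be a standard Gaussian vector in $\R^\cH$, and let $S$ be a deterministic diagonal matrix with entries $S_h>0$. For an array $A$ indexed by $\cH^{j+1}$, for $0\le i\le j$ and for $h\in\cH$, define
\[
|A|_{i,h}^2=\sum A(h_0,\dots,h_j)^2\prod_{i'\ne i}S_{h_{i'}}^{-2},
\]
where the sum runs over the tuples with $h_i=h$ and $w_{h_{i'}}\le w_h$ for all $i'$. The point of the next lemma is that the bound for $V_h$ involves no coefficient finer than $h$.

\begin{lemma}\label{lem:tensor}
Let $U=Y+SG$ and let $A$ be a bounded random array, with $(Y,A)$ independent of $G$. There is a random vector $V$ such that, for all $\phi\in C_c^\infty(\R^\cH)$ and $h\in\cH$,
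\[
\E\langle A,\nabla^{j+1}\phi(U)\rangle=\E\langle V,\nabla\phi(U)\rangle,
\qquad
\|V_h\|_\ell\le\ell^{j/2}\sqrt{j!}\,\sum_{i=0}^j\big\|\,|A|_{i,h}\big\|_\ell .
\]
\end{lemma}

\begin{proof}
For each tuple $(h_0,\dots,h_j)$, let $i$ be the first position at which $w_{h_i}$ is maximal. Keep the derivative $\partial_{h_i}$ on $\phi$, and remove the other $j$ derivatives by Gaussian integration by parts. They are replaced by the Wick product of the variables $G_{h_{i'}}/S_{h_{i'}}$, $i'\ne i$. Let $V_h$ be the resulting coefficient of $\partial_h\phi(U)$. Given $(Y,A)$, the part of $V_h$ coming from position $i$ lies in the $j$-th chaos and has $L^2$ norm at most $\sqrt{j!}\,|A|_{i,h}$. Now apply (F2) conditionally.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coup}]
The quantities attached to a cell $Q$ are always computed in the coordinates of Section~\ref{sec:mom}.

\emph{Step 1: truncation and interpolation.} Proposition~\ref{prop:gram} with $s=s'$ gives $\sum_{h\in\cS}\Delta_{s,\omega}(h)^2\prec\delta^2\nu^2w_\cS^2\prec w_\cS^2$. So there is $\kappa_0=\kappa_0(d)\geq0$ such that
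\[
\Sigma=\sum_{h\in\cN_Q}\Delta_{s,\omega}(h)^2/w_h^2
\]
satisfies $\|\Sigma\|_{\ell^2}\le\ell^{\kappa_0}$ for all $Q$, $s$ and $\omega$. Let $\chi=1_{\{\Sigma\le\ell^{\kappa_0+1}\}}$. Then $\P(\chi=0)\le\ell^{-\ell^2}$, so $1-\chi$ is negligible. Also, $\chi$ is unchanged when $L_\nu$ and $L_\nu^T$ are interchanged. Set $\epsilon_h^2=\ell^{\kappa_0+2}w_h^2$, which is at least $1/n$.

Let $\zeta(r)=(e^r-1)/(n-1)$ on $[0,\ell]$, with $\zeta=0$ to the left of this interval and $\zeta=1$ to the right. For $h\in\cH_{Q_k}$ and $0\le r\le r_*=\ell^2+\ell$, put
\[
\beta_h=1-\zeta(r-|k|),\qquad S_h^2=1-\beta_h^2+\epsilon_h^2,\qquad U_h(r)=\beta_hF_h+S_hG_h,
\]
where $G$ is independent of $L$. Thus $U_h(0)=F_h+\epsilon_hG_h$ and $U_h(r_*)=(1+\epsilon_h^2)^{1/2}G_h$.

For $Q=Q_k$ write $g_Q=\zeta'(r-|k|)\le2$; we ignore the finitely many $r$ at which a derivative fails to exist. Suppose that $g_Q\ne0$. Then $\beta_h=0$ on the cells $Q_{k'}$ with $|k'|<|k|-\ell$. By \eqref{eq:local}, $\Delta_{s,\omega}(h)=0$ on the cells with $k_i'>k_i+1$ for some $i$. So the vector $D=(\beta_h\Delta_{s,\omega}(h))_{h\in\cH}$ is supported on $\cN_Q$, and therefore
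\begin{equation}\label{eq:small}
\chi\,|S^{-1}D|^2\le1/\ell .
\end{equation}
Moreover, neighbours satisfy $|k'|\le|k|+d$, and $\zeta(r)+1/n\ge\min(1,e^r/n)$ for all $r$. Since $S_h^2\ge1-\beta_h+1/n$, we obtain
\begin{equation}\label{eq:speed}
g_Q\le CS_h^2,\qquad h\in\cN_Q .
\end{equation}

\emph{Step 2: the expansion.} For $\phi\in C_c^\infty(\R^\cH)$, the function $r\mapsto\E\phi(U(r))$ is Lipschitz, and Gaussian integration by parts gives
\begin{equation}\label{eq:der}
\frac d{dr}\E\phi(U)=\sum_Qg_Q\sum_{h\in\cH_Q}\E\big[\beta_h\partial_h^2\phi(U)-F_h\partial_h\phi(U)\big].
\end{equation}
We shall write this as $\E\langle V(r),\nabla\phi(U)\rangle$, where $V(r)$ does not depend on $\phi$ and
\begin{equation}\label{eq:V}
\|V_h(r)\|_\ell\le\ell^\kappa w_h .
\end{equation}
It suffices to treat the term of one cell $Q$ with $g=g_Q\ne0$. For $h\in\cH_Q$, exchangeability yields $\E[\chi u_s(h)\partial_h\phi(U+D)]=\E[\chi u_s^T(h)\partial_h\phi(U)]$. Since $F_h=\int u_s(h)\,d\varpi$, it follows that
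\[
-\E[F_h\partial_h\phi(U)]
=\int\E\big[\chi u_s(h)\big(\partial_h\phi(U+D)-\partial_h\phi(U)\big)\big]d\varpi-\E[\mathcal R_h\partial_h\phi(U)],
\]
where
\[
\mathcal R_h=\int\big(u_s^T(h)-(1-\chi)(u_s^T(h)-u_s(h))\big)d\varpi .
\]
By Lemma~\ref{lem:lin}(c), $\mathcal R_h$ is negligible, so its contribution satisfies \eqref{eq:V}.

In the main term we average over $G$ and expand in powers of $D$. This is legitimate by \eqref{eq:small}, because the $j$-th derivative of $x\mapsto\E\,\partial_h\phi(x+SG)$ in the direction $D$ is bounded by $\|\partial_h\phi\|_\infty\sqrt{j!}\,|S^{-1}D|^j$. Let $u$ be the vector $(u_s(h)1_{\{h\in\cH_Q\}})_h$. Apart from $\mathcal R$, the term of $Q$ in \eqref{eq:der} equals
\[
\sum_{j\ge1}\frac1{j!}\,\E\langle A_j,\nabla^{j+1}\phi(U)\rangle,
\qquad\text{where}\quad
A_j=g\int\chi\,u\otimes D^{\otimes j}\,d\varpi\quad\text{for } j\ge2.
\]
The array $A_1$ is supported on $\cH_Q\times\cN_Q$, and there
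\[
A_1(h,h')=g\,\beta_{h'}\Big(I_{hh'}-\tau_{hh'}-\int(1-\chi)u_s(h)\Delta_{s,\omega}(h')\,d\varpi\Big).
\]

\emph{Step 3: proof of \eqref{eq:V}.} The last integral is negligible, and $g/S_h\le C$ on $\cN_Q$ by \eqref{eq:speed}. Proposition~\ref{prop:tau}, summed over the classes with weight at most $w_h$, therefore gives $\|\,|A_1|_{i,h}\|_\ell\le\ell^\kappa w_h$ for $i=0,1$.

Now let $j\ge2$ and $h\in\cN_Q$; for other $h$ we have $|A_j|_{i,h}=0$. Put
\[
\langle x,x'\rangle_h=\sum_{h':\,w_{h'}\le w_h}x_{h'}x'_{h'}/S_{h'}^2 .
\]
With primes on $\chi,u,D,\varpi$ referring to a second pair $(s',\omega')$, we have
\begin{align*}
|A_j|_{0,h}^2&=g^2\iint\chi\chi'\,u_hu_h'\,\langle D,D'\rangle_h^j\,d\varpi\,d\varpi',\\
|A_j|_{i,h}^2&=g^2\iint\chi\chi'\,D_hD_h'\,\langle u,u'\rangle_h\langle D,D'\rangle_h^{j-1}\,d\varpi\,d\varpi',\qquad i\ge1 .
\end{align*}
By \eqref{eq:small}, both are at most $\ell^{2-j}\Xi_h$, where
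\[
\Xi_h=g^2\iint\Big(|u_hu_h'|\,\langle D,D'\rangle_h^2+\big|D_hD_h'\langle u,u'\rangle_h\langle D,D'\rangle_h\big|\Big)d\varpi\,d\varpi'
\]
does not depend on $j$. Let $\Gamma$ be the sum of $\Gamma_\cS$ over the classes $\cS\subset\cN_Q$ with $w_\cS\le w_h$. Since $\beta$ and $S$ are constant on each class, \eqref{eq:speed} and Proposition~\ref{prop:gram} give
\[
g\langle u,u'\rangle_h\prec\Gamma(s-s'),\qquad g\langle D,D'\rangle_h\prec\delta^2\,\Gamma(s-s').
\]
Let $R$ be the support of $h$. By Lemma~\ref{lem:lin}(b), $u_hu_h'$ and $\delta^{-2}D_hD_h'$ are $\prec\nu/|R_1|$, and they vanish unless $s$ is within $\delta$ of $R_1$. Hence
\[
\Xi_h\prec\delta^4\,\frac\nu{|R_1|}\,(|R_1|+2\delta)\int_{-1}^1\Gamma^2\prec(\nu\delta)^4w_h^2\prec w_h^2 .
\]
By Lemma~\ref{lem:tensor}, the terms with $j\ge2$ contribute to $\|V_h(r)\|_\ell$ at most
\[
\sum_{j\ge2}\frac{j+1}{\sqrt{j!}}\,\ell^{j/2}\,\ell^{1-j/2}\,\|\Xi_h^{1/2}\|_\ell\le\ell^\kappa w_h .
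\]
The same lemma handles $j=1$, and \eqref{eq:V} follows.

\emph{Step 4: conclusion.} The explicit formulas above make $V(r)$ jointly measurable. Let $\mathbf v_r(x)$ be a Borel version of $\E[V(r)\mid U(r)=x]$. The laws of $U(r)$ solve the continuity equation with this vector field. By (F3), Jensen's inequality and \eqref{eq:V}, there is a coupling $(Y,Y')$ of the laws of $U(0)$ and $U(r_*)$ with $\|Y_h-Y_h'\|_\ell\le r_*\ell^\kappa w_h$ for all $h$.

The vector $Y$ has the law of $(F_h+\epsilon_hG_h)_h$. The vector $Y'$ has the law of $(W_h+\epsilon_hG_h')_h$, with $G'$ standard Gaussian and independent of $W$. We glue the three couplings; this is possible because $F$ and $(W_h)_{h\in\cH}$ are functions of the continuous fields $X_n$ and $W$. Since $\|\epsilon_hG_h\|_\ell\le\ell^\kappa w_h$, the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take the coupling of Proposition~\ref{prop:coup} and put $Y=X_n-W$. We first show that, for every box $B$,
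\begin{equation}\label{eq:box}
\|Y(B)\|_\ell\le\ell^\kappa\min(|B|,1/n)^{1/2}.
\end{equation}
Let $E$ be the part of $[0,1]^d$ not covered by cells. On $E$ we have $v\le\ell^{d+5}/n$. Hence $|E|\prec1/n$, and $|\xi_n|\le\ell^\kappa\sqrt n$ on $E$. The contributions of $B\cap E$ to $X_n(B)$ and to $W(B)$ thus satisfy \eqref{eq:box}.

It remains to consider $B\cap Q$ for one cell $Q$. The bound $\ell^\kappa|B|^{1/2}$ follows from Lemma~\ref{lem:lin}(a). For the other bound we use the expansion
\[
Y(B\cap Q)=\sum_h(F_h-W_h)\int_Bh
\]
over all the Haar functions of $Q$. In each class, at most $2^d$ of the integrals are nonzero, and each is bounded by $|R_h|^{1/2}$. By Lemma~\ref{lem:lin}(a) and Proposition~\ref{prop:coup}, $\|F_h-W_h\|_\ell\le\ell^\kappa\min(1,w_h)$. So a class contributes at most $\ell^\kappa\min(|R_h|,1/n)^{1/2}$, and summing over the classes proves \eqref{eq:box}.

For $k\in\mathbb N_0^d$, let $Y_k^*$ be the maximum of $|Y(B)|$ over the $2^{|k|}$ dyadic boxes with sides $2^{-k_i}$. A box with dyadic rational corners is a finite union of non-overlapping dyadic boxes, with at most $2^d$ of each shape. By continuity, $[Y]_\gamma\le2^d\sum_k2^{\gamma|k|}Y_k^*$. Therefore
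\[
\big\|[Y]_\gamma\big\|_\ell\le2^d\ell^\kappa\sum_k2^{(\gamma+1/\ell)|k|}\min(2^{-|k|},1/n)^{1/2}\le C_\gamma\,\ell^{\kappa+d}\,n^{\gamma-1/2}
\]
as soon as $2/\ell\le\frac12-\gamma$. For large $n$, one more power of $\ell$ absorbs $C_\gamma$.
\end{proof}

\section{Lower bounds}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $J=[\frac12,1]^{d-1}$ and $B=[1-\eta/n,1]\times J$, where now $\eta\in(0,1)$ is a constant. For $s\in[\frac12,1]$, formula \eqref{eq:char} gives
\[
\E\Big|\int_J\xi_n(s,y)\,dy\Big|^2\le Cn^d\int_J\int_Je^{-cn|y-y'|}\,dy\,dy'\le Cn .
\]
Hence $\E|X_n(B)|\le C\eta n^{-1/2}$. By symmetry and convexity, $\E|W(B)+f(B)|\ge\E|W(B)|\ge c\sqrt\eta\,n^{-1/2}$. Taking $\eta$ small and using $|B|\le1/n$, we obtain the first inequality.

For the second, recall that a product of $d$ independent uniform variables on $[0,1]$ has density $(\log(1/x))^{d-1}/(d-1)!$. By dominated convergence,
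\begin{align*}
\E X_n(1,\dots,1)&=\frac{K}{(d-1)!\sqrt n}\int_0^nx^{\frac{d-1}2}e^{-x\Psi(\theta)}\Big(\log\frac nx\Big)^{d-1}dx\\
&\sim\frac{K\,\Gamma(\frac{d+1}2)}{(d-1)!\,\Psi(\theta)^{(d+1)/2}}\,\frac{\ell^{d-1}}{\sqrt n},
\end{align*}
where $\Gamma$ is Euler's function. The constant is nonzero, while $W$ is centered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We look for a strip without Poisson points on which the integral in $y$ is unusually large. Let $k=\lfloor\ell/100\rfloor$, $M=\lfloor n^{1/10}\rfloor$ and $s_j=\frac14+\frac j{2M}$ for $0\le j\le M$. Split $(\frac12,1]$ into consecutive intervals $O_1,P_1,\dots,O_k,P_k$, where $|O_i|=n^{-1/4}$ and the $P_i$ have equal lengths. Put
\[
Y_j(E)=\sqrt n\int_E\sqrt y\,e^{\ii\theta L_n(s_j,y)}dy,\qquad \Sigma_j=\sum_{i=1}^k|Y_j(P_i)|,\qquad 1\le j\le M.
\]
Formula \eqref{eq:char} gives $\E|Y_j(E)|^2\le C|E|$, and
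\[
\E|Y_j(P_i)|^2=\frac2{s_j}\re\frac1{\Psi(\theta)}\int_{P_i}y\,dy+O(1/n)\ge\frac ck .
\]
It also gives $\E|Y_j(P_i)|^4\le C/k^2$, because for $y_1<\dots<y_4$ the relevant expectation has modulus at most $e^{-cn(y_2-y_1+y_4-y_3)}$. Hence $\E\Sigma_j\ge c\sqrt k$ and $\E\Sigma_j^2\le Ck$. By the Paley--Zygmund inequality, $\P(\Sigma_j\ge c_0\sqrt k)\ge c_0$ for some $c_0>0$. Call $j$ \emph{good} if this event occurs. With probability at least $c_0/2$, there are at least $c_0M/2$ good indices. In addition, $\max_j|Y_j(\bigcup_iO_i)|\le1$ outside an event of probability at most $CMkn^{-1/4}=o(1)$.

Let $\mathcal G_j$ be generated by the Poisson points of $L_n$ in $[0,s_{j-1}+k/n]\times[0,1]$ and in $[0,s_j]\times([0,1]\setminus\bigcup_iO_i)$. Then
\[
Y_j(P_i)=z_i\,e^{\ii\theta(N_1+\dots+N_i)},
\]
where $z_i\in\K$ is $\mathcal G_j$-measurable and $N_i$ counts the points in $(s_{j-1}+k/n,s_j]\times O_i$. In particular, $\mathcal G_j$ determines whether $j$ is good. The $N_i$ are independent of each other and of $\mathcal G_j$, and their common mean tends to infinity. Uniformly in $z\in\K$ with $|z|=1$, the variable $\re(ze^{\ii\theta N_i})$ is bounded by $1$, has mean $o(1)$, and has second moment at least $\frac12-o(1)$. Its positive part thus has mean at least $\frac14-o(1)$, so it exceeds $\frac18$ with probability at least $\frac19$.

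Let $\mathcal E_j$ be the event that $\re Y_j(P_i)\ge|Y_j(P_i)|/8$ for all $i$ and that $(s_j,s_j+k/n]\times[0,1]$ contains no point. It belongs to $\mathcal G_{j+1}$ for $j<M$. Revealing $N_1,\dots,N_k$ in turn, we get
\[
\P(\mathcal E_j\mid\mathcal G_j)\ge(9e)^{-k}\ge n^{-1/20}.
\]
So the probability that at least $c_0M/2$ indices are good and that $\mathcal E_j$ fails at all of them is at most $(1-n^{-1/20})^{c_0M/2}=o(1)$.

Put $B_j=(s_j,s_j+k/n]\times(\frac12,1]$. We have shown that, with probability at least $c_0/4$, some $j$ satisfies
\[
\re X_n(B_j)=Kkn^{-1/2}\re Y_j((\tfrac12,1])\ge Kkn^{-1/2}\big(c_0\sqrt k/8-1\big).
\]
Thus $\E\max_j|X_n(B_j)|\ge cn^{-1/2}\ell^{3/2}$. On the other hand, $\E\max_j|W(B_j)|\le C\sqrt{k\ell/n}\le Cn^{-1/2}\ell$, and the result follows.
\end{proof}

\section{Rate of convergence for the stochastic heat equation}\label{sec:heat}

Let $d=2$. Let $\theta_n$ be $\re\xi_n$ or, when $\K=\bC$, either of $\re\xi_n$ and $\im\xi_n$. Let $W^0$ be the corresponding component of $W$. Given a Lipschitz function $b$ and a continuous initial datum $u_0$, we denote by $U$ and $U_n$ the mild solutions of
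\[
\partial_tU=\partial_x^2U+b(U)+\dot W^0,\qquad
\partial_tU_n=\partial_x^2U_n+b(U_n)+\theta_n,\qquad (t,x)\in[0,1]^2,
\]
with initial value $u_0$ and Dirichlet boundary conditions. For their existence, uniqueness and continuity, see \cite{Wa,BJQ}. The following result quantifies \cite[Thm.~5.1]{BMQ}.

\begin{theorem}\label{thm:heat}
Assume that $a(\theta)>0$. There are an absolute constant $\kappa$ and $c=c(\Psi,\theta,b)>0$ such that, for all large $n$ and $1\le p\le\log n$,
\[
c\,n^{-1/6}\le\inf\big(\E\|U_n-U\|_\infty^p\big)^{1/p}\le n^{-1/6}(\log n)^\kappa,
\]
where the infimum is taken over all couplings of $U_n$ and $U$.
\end{theorem}

\begin{proof}
\emph{Step 1: upper bound.} Take the coupling of Theorem~\ref{thm:main}(i), and let $Y$ be the relevant component of $X_n-W$. Put $\gamma=\frac25$ and $\Lambda=n^{1/2}[Y]_0+n^{1/2-\gamma}[Y]_\gamma$, so that $\|\Lambda\|_\ell\le\ell^\kappa$. Let $G_t(x,y)$ be the Dirichlet heat kernel. By Gronwall's lemma, $\|U_n-U\|_\infty\le C\|V\|_\infty$, where
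\[
V(t,x)=\int_0^t\!\!\int_0^1G_{t-s}(x,y)\,Y(ds,dy).
\]
Fix $(t,x)$, and let $\mathcal Y(r,y)$ be the signed increment of $Y$ between the times $t-r,t$ and the positions $x,y$. Then $|\mathcal Y(r,y)|\le\Lambda n^{-1/2}\min(1,nr|y-x|)^\gamma$. For $0<r_0<t$, integration by parts shows that the part of $V(t,x)$ with $s\le t-r_0$ equals
\[
\int_{r_0}^t\!\int_0^1\partial_r\partial_yG_r(x,y)\,\mathcal Y(r,y)\,dy\,dr
-\Big[\int_0^1\partial_yG_r(x,y)\,\mathcal Y(r,y)\,dy\Big]_{r=r_0}^{r=t}.
\]
The method of images gives $|\partial_r^j\partial_yG_r(x,y)|\le Cr^{-1-j}e^{-c(x-y)^2/r}$ for $j=0,1$ and $r\le1$. Hence
\[
\int_0^1|\partial_r^j\partial_yG_r(x,y)|\,|\mathcal Y(r,y)|\,dy\le C\Lambda n^{-1/2}r^{-1/2-j}\min(1,nr^{3/2})^\gamma .
\]
Recall that $\gamma>\frac13$. For $j=0$, the right side is at most $C\Lambda n^{-1/6}$ for all $r$. For $j=1$, its integral over $r>0$ satisfies the same bound. Letting $r_0\to0$ and using the continuity of $V$, we get $\|V\|_\infty\le C\Lambda n^{-1/6}$ almost surely.

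\emph{Step 2: lower bound.} We use the fact that, on a box of area much smaller than $1/n$, the kernel $\xi_n$ is nearly a product of functions of one variable. Let $\eta>0$ be a small constant, $\sigma=(\eta/n)^{1/3}$ and $R=(\frac12,\frac12+\sigma^2]\times(\frac12,\frac12+\sigma]$. Choose real orthonormal functions $\phi_1,\phi_2,\phi_3\in C_c^\infty(0,1)$, and put
\[
f_{jk}(s,y)=\sigma^{-3/2}\phi_j\Big(\frac{s-1/2}{\sigma^2}\Big)\phi_k\Big(\frac{y-1/2}\sigma\Big),
\qquad
A_{jk}(u)=-\int\big(u\,(\partial_s+\partial_y^2)f_{jk}+b(u)f_{jk}\big).
\]
The map $u\mapsto A(u)$ is $C\sigma^{-1/2}$-Lipschitz for the uniform norm. Mild solutions satisfy their equations in the sense of distributions. So $A(U)$ is a $3\times3$ matrix with independent standard Gaussian entries, and $A_{jk}(U_n)=\int f_{jk}\theta_n$.

For $z\in R$, let $\xi^0(z)=\xi_n(z)e^{-\ii\theta L_n(R\cap[0,z])}$. This is a function of $z_1$ times a function of $z_2$. Hence the matrix $(\int f_{jk}\xi^0)_{jk}$ has rank at most $1$, and its real and imaginary parts have rank at most $2$. The field $\xi^0$ is independent of the increments of $L_n$ inside $R$, and $|\E[\xi^0(z)\overline{\xi^0(z')}]|\le Cn^2e^{-cn|z-z'|}$. Conditioning on those increments and applying Young's inequality, we find
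\[
\E\Big|\int f_{jk}(\xi_n-\xi^0)\Big|^2
\le C\int f_{jk}(z)^2\,\E\big|e^{\ii\theta L_n(R\cap[0,z])}-1\big|^2dz\le Cn|R|=C\eta .
\]
The least singular value is a $1$-Lipschitz function of a matrix. Its expectation is therefore at most $C\sqrt\eta$ for $A(U_n)$, while for $A(U)$ it is a positive absolute constant. For small $\eta$, every coupling must then satisfy $\E\|U_n-U\|_\infty\ge c\sigma^{1/2}\geq c'n^{-1/6}$.
\end{proof}

\end{document}
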